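\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{rmm}[subsection]{}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\E{\mathcal{E}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The least Salem number and $\lambda_1$]{The least Salem number and the spectrum of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the infimum of the Salem numbers from the first eigenvalues of the covers, of any given degree, of congruence hyperbolic surfaces. This turns the Breuillard--Deroin criterion for Salem's conjecture into an identity. We also find the best constant in their Cheeger inequality for $2$-covers, and prove an optimal inequality of this kind in every degree.
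\end{abstract}

\maketitle

\section{Introduction}

A real algebraic integer $\tau>1$ is a \emph{Salem number} if its other conjugates lie in the closed unit disc and one of them has modulus $1$. Let $\tau_0$ be the infimum of these numbers. Lehmer's example gives $\tau_0<1.1763$, and Salem's conjecture asserts that $\tau_0>1$. Sury \cite{sury} showed that the conjecture amounts to a uniform lower bound for the systoles of arithmetic hyperbolic $2$-orbifolds.

In this paper an \emph{orbifold} is a quotient $\Sigma=\HH^2/\Gamma$ by a cocompact lattice of $PSL_2(\R)$, and a \emph{surface} is an orbifold with $\Gamma$ torsion-free. A $d$-cover of $\Sigma$ is given by a subgroup of index $d$. The length of a closed geodesic is the translation length of the corresponding hyperbolic element, and $\sys(\Sigma)$ is the least such length. Let $B$ be a quaternion algebra over a totally real field $F$, split at exactly one real place, and let $\OO^1$ be the group of elements of norm $1$ in an order $\OO$ of $B$. We call $\Sigma$ \emph{congruence} if $\Gamma$ contains the image of a principal congruence subgroup of some such $\OO^1$. Breuillard and Deroin \cite{BD} proved the following criterion.

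\begin{rmm}\label{BDcrit}
One has $\tau_0>1$ exactly when $\area(\Sigma')\lambda_1(\Sigma')$ stays away from zero as $\Sigma'$ runs over the $2$-covers of congruence orbifolds.
\end{rmm}

Our aim is to replace this equivalence by an exact formula, valid in every degree. Put
$$m_d(\Sigma)=\area(\Sigma)\cdot\inf\{\lambda_1(\Sigma'):\ \Sigma'\text{ is a $d$-cover of }\Sigma\}.$$

\begin{theorem}\label{formula}
For every $d\geq2$,
$$\liminf_{\area(\Sigma)\to\infty} m_d(\Sigma)=\frac{4\eta}{\pi}\sin^2\Big(\frac{\pi}{2d}\Big)\log\tau_0,$$
where $\eta=1$ if $\Sigma$ runs over all congruence orbifolds, and $\eta=2$ if it runs over all congruence surfaces.
\end{theorem}

In particular the lower limit of the quantity in (\ref{BDcrit}) equals $\frac4\pi\log\tau_0$. The lower bound in the theorem is uniform in $d$, see \eqref{lower}. For $2$-covers of surfaces we obtain all the limit points.

\begin{theorem}\label{limits}
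Let $\Sigma_n$ be congruence surfaces with area tending to infinity. If $\sys(\Sigma_n)\to\infty$ then $m_2(\Sigma_n)\to\infty$, and if $\sys(\Sigma_n)$ is bounded then
$$m_2(\Sigma_n)\sim\frac4\pi\sys(\Sigma_n).$$
The set of finite limits of $\exp(\frac\pi4m_2(\Sigma_n))$, over all such sequences, is the closure of the set of Salem numbers.
\end{theorem}

The analytic input for (\ref{BDcrit}) is the inequality
$$\lambda_1(M')\geq\tfrac14\sqrt{\lambda_1(M)}\,h(M')$$
for a $2$-cover $M'$ of a closed Riemannian manifold $M$, also proved in \cite{BD}. An extension to degree $d$, with an unspecified constant, is announced there. We use both customary normalizations of the Cheeger constant,
$$h=\inf_\Omega\frac{\vol(\partial\Omega)}{\min\{\vol\Omega,\vol\Omega^c\}},\qquad
\hat h=\inf_\Omega\Big(\frac{\vol(\partial\Omega)}{\vol\Omega}+\frac{\vol(\partial\Omega)}{\vol\Omega^c}\Big),$$
where $\Omega$ ranges over open sets with smooth boundary. Thus $h\leq\hat h\leq2h$.

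\begin{theorem}\label{main}
Let $M'$ be a connected cover of degree $d\geq2$ of a closed Riemannian manifold $M$.
\begin{itemize}
\item[(i)] One has
$$\lambda_1(M')\geq\frac{2}{\pi d}\sqrt{\lambda_1(M)}\;\hat h(M'),$$
and the constant is optimal for every $d$.
\item[(ii)] Let $c_d$ be the best constant in $\lambda_1(M')\geq c_d\sqrt{\lambda_1(M)}\,h(M')$. Then $c_2=\frac12$, and $c_d\sim j_0^2/(2\pi d)$ as $d\to\infty$, where $j_0$ is the first positive zero of the Bessel function $J_0$.
\end{itemize}
\end{theorem}

This gives a bound with no restriction on the area.

\begin{corollary}\label{explicit}
For $d\geq2$, every $d$-cover $\Sigma'$ of a congruence orbifold satisfies
$$\lambda_1(\Sigma')\geq\frac{\sqrt3}{2\pi d}\min\Big\{1,\frac{4\log\tau_0}{\area(\Sigma')}\Big\}.$$
\end{corollary}

Orbifolds have area at least $\pi/21$. So Salem's conjecture is equivalent to a single bound $\lambda_1(\Sigma')\geq c/(d\area(\Sigma'))$ for all finite covers of all congruence orbifolds, and by Theorem \ref{formula} the dependence on $d$ cannot be improved. We do not decide Salem's conjecture, and we do not determine $c_d$ exactly for $d\geq3$.

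\bigskip

Several earlier ideas enter the proofs. The weight $\ell/\pi$ attached to a geodesic of length $\ell$ is familiar from pinching in fixed genus, see Burger \cite{burger}. Here $\ell$ need not be small, and the collars are wide for an arithmetic reason, related to the Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}. Geodesics of length $\log\tau$, for each Salem number $\tau$, are constructed in \cite{ERT}. Douba and Huang \cite{DH} realize $\log\tau$ as the systole of an arithmetic manifold; we need congruence examples and obtain them differently.

Improving Cheeger's inequality by approximating an eigenfunction with a step function is an idea of Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT}. On manifolds it gives $\lambda_1\geq h\sqrt{\lambda_k}/(8\sqrt2\,k)$, by Liu \cite{liu}. Hatcher and Petri \cite{HP} recently used another Cheeger inequality for $2$-covers to study the opposite problem, that of the cover with the largest gap.

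Section \ref{s:review} reduces the lower bounds to one variable. Theorem \ref{main} is proved in Section \ref{s:cheeger}, and the arithmetic statements in Section \ref{s:salem}.

\section{Rearrangements and finite covers}\label{s:review}

In this section $M$ is a closed manifold or an orbifold, and $M'$ is a connected $d$-cover. We write
$$A=\vol(M),\qquad\lambda=\lambda_1(M),\qquad\mu=\lambda_1(M').$$
A \emph{domain} is an open set, not necessarily connected, whose boundary is smooth and avoids the cone points. For a function $u$ on $M'$, we denote by $u^*:[0,dA]\to\R$ its non-increasing rearrangement.

The basic observation is that $u^*$ inherits the Poincar\'e inequality of the base on the $d$ consecutive intervals of length $A$.

\begin{lemma}\label{sort}
Let $u$ be Lipschitz on $M'$, and let $b_k$ be the mean of $u^*$ on $[(k-1)A,kA]$. Then
$$\sum_{k=1}^d\int_{(k-1)A}^{kA}(u^*-b_k)^2\leq\frac1\lambda\int_{M'}|\nabla u|^2.$$
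\end{lemma}

\begin{proof}
Sorting the values of $u$ on each fibre gives Lipschitz functions $u_1\geq\dots\geq u_d$ on $M$ with $\sum_k\int_M|\nabla u_k|^2=\int_{M'}|\nabla u|^2$. Let $a_k$ be the mean of $u_k$. The Poincar\'e inequality on $M$ gives
$$\int_{M'}u^2-A\sum a_k^2\leq\frac1\lambda\int_{M'}|\nabla u|^2.$$
Now $A(a_1+\dots+a_k)$ is the integral of $u$ over a set of volume $kA$. Hence $a_1+\dots+a_k\leq b_1+\dots+b_k$, with equality for $k=d$. As $a_k+b_k$ is non-increasing, summation by parts gives $\sum(b_k-a_k)(a_k+b_k)\geq0$. So we may replace $\sum a_k^2$ by $\sum b_k^2$.
\end{proof}

\subsection{The first eigenfunction}
We recall the classical symmetrization argument, see \cite{talenti}. Let $f$ be a real eigenfunction for $\mu$. Its level sets are null, since $\Delta f$ vanishes almost everywhere on each of them and the nodal set is null. So $V(t)=\vol\{f>t\}$ is the inverse of $f^*$. The function
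$$G(v)=\int_0^vf^*$$
is concave, positive on $(0,dA)$ and zero at both ends. For almost every $t$, Green's formula and the co-area formula give
\begin{equation}\label{flux}
\int_{\{f=t\}}|\nabla f|=\mu G(V(t)),\qquad\int_{\{f=t\}}|\nabla f|^{-1}\leq-V'(t).
\end{equation}

Call a positive continuous function $I$ on an interval $J\subset(0,dA)$ an \emph{isoperimetric bound} if every domain of volume $v\in J$ has boundary measure at least $I(v)$. By Cauchy--Schwarz and \eqref{flux}, we then have $I(V)^2\leq-\mu G(V)V'$ where $V\in J$. Integrating,
$$f^*(v_1)-f^*(v_2)\leq\int_{v_1}^{v_2}\mu\,G\,I^{-2}\,dv\qquad(v_1<v_2\text{ in }J).$$
The choice $I=h(M')\min\{v,dA-v\}$ shows that $f^*$ is locally Lipschitz on $(0,dA)$. We define $q\geq0$ by $-G''=\mu qG$.

\begin{lemma}\label{model}
The function $q$ has the following properties.
\begin{itemize}
\item[(a)] $\int G'^2=\mu\int qG^2$.
\item[(b)] $q\leq I^{-2}$ almost everywhere on $J$, for every isoperimetric bound $I$ on $J$.
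\item[(c)] $\lambda\int qH^2\leq\int H'^2$ for every Lipschitz function $H$ on $[0,dA]$ that vanishes at $0,A,\dots,dA$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is an integration by parts, and (b) was just shown. In (c) we may assume $H\geq0$. The ratio $H/G$ is bounded because $G$ is concave. Let $u=\phi(f)$, where $\phi'=H(V)/(\mu G(V))$. Then $u^*=\phi(f^*)$, so $(u^*)'=-qH$. By \eqref{flux} and the co-area formula,
$$X:=\int_{M'}|\nabla u|^2=\int qH^2=\int u^*H'.$$
Since $H'$ has mean zero on each $[(k-1)A,kA]$, Cauchy--Schwarz and Lemma \ref{sort} give $X\leq(X/\lambda)^{1/2}\|H'\|_2$.
\end{proof}

\section{The optimal Cheeger inequality for finite covers}\label{s:cheeger}

\subsection{Strategy}
Parts (a) and (b) of Lemma \ref{model} alone give Cheeger's inequality. To use (c), we cut notches in the graph of $G$ so that it vanishes at the multiples of $A$, and apply (b) only to what has been removed. After a change of variable all the notches have the same shape, and their cost is computed exactly.

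Until \S\ref{examples} we rescale the metric so that $\lambda=1$. We then multiply volumes and boundary measures by one constant so that $A=1$.

\subsection{Cutting the notches}
We treat two cases together:
\begin{align*}
w(v)&=v(d-v)/d,&\beta&=1/\hat h(M'),&\iota&=0;\\
w(v)&=\min\{v,d-v\},&\beta&=1/h(M'),&\iota&=1.
\end{align*}
In both, $q\leq\beta^2/w^2$. The variable $x=\int_{d/2}^vdv/w$ ranges over $\R$; let $x_k$ correspond to $v=k$. If $H=\sqrt w\,\psi(x)$ is Lipschitz in $v$ and vanishes at $0$ and $d$, an integration by parts gives
$$\int_0^dH'^2\,dv=\E(\psi):=\int_\R\Big(\psi'^2+\frac{\psi^2}{4}\Big)dx+\iota\,\psi(0)^2,$$
while $\int H^2w^{-2}dv=\int\psi^2dx$. Write $G=\sqrt w\,g(x)$. Then $\E(g)/\mu\leq\beta^2\int g^2$, so
\begin{equation}\label{cheeger}
1/\mu\leq4\beta^2.
\end{equation}

Suppose now that $\beta>\frac12$. Put $\omega=(\beta^2-\frac14)^{1/2}$ and $L=\pi/\omega$. Let $N_k$ be the interval of length $L$ centred at $x_k$, and let $\bar g_k$ be the mean of $g$ on it. We claim that
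\begin{equation}\label{notch}
\frac1\mu\,\E(g)\leq\E(g)+\pi\omega\sum_{k=1}^{d-1}\bar g_k^{\,2}.
\end{equation}

Let $Q(\psi)=\int(\psi'^2-\omega^2\psi^2)$. Let $e_k=1-\sin(\omega|x-x_k|)$ on $N_k$, and $e_k=0$ elsewhere. As distributions, $e_k''+\omega^2e_k=\omega^2\mathbf 1_{N_k}-2\omega\delta_{x_k}$. Therefore
$$Q(\psi,e_k)=2\omega\psi(x_k)-\pi\omega\bar\psi_k,\qquad Q(e_k)=(4-\pi)\omega.$$
If $0\leq\psi\leq g$ and $c=\psi(x_k)$, it follows that
$$Q(\psi-ce_k)=Q(\psi)+\pi\omega(2c\bar\psi_k-c^2)\leq Q(\psi)+\pi\omega\bar g_k^{\,2}.$$
The negative part of $\psi-ce_k$ is supported in $N_k$, so $Q$ is non-negative on it by Wirtinger's inequality. Hence the same bound holds for $Q((\psi-ce_k)_+)$.

Start from $\psi=g$ and replace $\psi$ by $(\psi-\psi(x_k)e_k)_+$ for $k=1,\dots,d-1$ in turn. The resulting function satisfies $0\leq\psi\leq g$, vanishes at every $x_k$, and equals $g$ outside a compact set. With $H=\sqrt w\,\psi$, Lemma \ref{model} gives
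\begin{align*}
\frac1\mu\,\E(g)&=\int qH^2+\int q(G^2-H^2)\\
&\leq\E(\psi)+\beta^2\int(g^2-\psi^2)\leq\E(g)+Q(\psi)-Q(g).
\end{align*}
This proves \eqref{notch}.

\subsection{The inequality in Theorem \ref{main}(i)}
Take $w=v(d-v)/d$, so that $x_k=\log\frac{k}{d-k}$. We must show $1/\mu\leq\pi\beta d/2$. By \eqref{cheeger} we may assume $\beta>\pi d/8$.

The reproducing kernel of $\E$ on $H^1(\R)$ is $e^{-|x-y|/2}$. So $\sum\bar g_k^{\,2}\leq\|C\|\,\E(g)$, where $C$ is the Gram matrix
$$C_{jk}=\mathbb E\,e^{-|x_j-x_k+Z|/2}$$
and $Z$ is the difference of two independent uniform variables on $[0,L]$. Put $a=L/4$. Using $\mathbb E|Z|=L/3$, $\mathbb EZ^2=L^2/6$ and $e^{-|t|}\leq e^{\pm t}$, we get
$$C_{kk}\leq1-\frac L6+\frac{a^2}3,\qquad C_{jk}\leq\Big(\frac{\sinh a}{a}\Big)^2e^{-|x_j-x_k|/2}.$$
For $j\leq k$ we have
$$e^{-|x_j-x_k|/2}\sqrt{w(j)w(k)}=j(d-k)/d.$$
This is the Green function of the path $\{0,\dots,d\}$, whose $j$-th row sum is $\frac d2w(j)$. So the matrix $(e^{-|x_j-x_k|/2})$ has the positive eigenvector $(\sqrt{w(k)})$ with eigenvalue $d/2$, and its off-diagonal part has norm $d/2-1$.

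If $d\geq3$ then $\beta>3\pi/8$, so $a^2<0.55$ and $(\sinh a/a)^2\leq1+0.36\,a^2$. Set $\theta=\frac13$ for $d=2$ and $\theta=0.36$ for $d\geq3$. In both cases
$$\|C\|\leq\frac d2(1+\theta a^2)-\frac L6.$$
Insert this in \eqref{notch} and use $\omega\leq\beta-1/(8\beta)$:
$$\frac1\mu-\frac{\pi\beta d}{2}\leq1-\frac{\pi^2}{6}+\frac{\pi d}{8\beta}\Big(\frac{\theta\pi^2}{4}\cdot\frac\beta\omega-\frac12\Big).$$
Here $\beta/\omega<1.3$ for $d=2$, and $\beta/\omega<1.11$ for $d\geq3$. So the last term is less than $0.57$, while $\pi^2/6-1>0.64$. This proves the inequality.

\subsection{The lower bounds in Theorem \ref{main}(ii)}
For either weight $w$, let $\nu(w)$ be the minimum of
\begin{equation}\label{nu}
\sum_{k=1}^d(y_k-y_{k-1})^2\Big/\sum_{k=1}^{d-1}\frac{y_k^2}{w(k)}\qquad(y_0=y_d=0).
\end{equation}
The minimizer is the positive solution of $2y_k-y_{k-1}-y_{k+1}=\nu y_k/w(k)$. For $w=v(d-v)/d$ it is $y_k=w(k)$, and $\nu=2/d$.

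Now take $w=\min\{v,d-v\}$ and $y_1=1$. For $k\leq d/2$ the recurrence gives $y_{k+1}-y_k=\mathcal L_k(\nu)$, where $\mathcal L_k$ is the Laguerre polynomial. The minimizer is symmetric, so $\nu$ is the least zero of $\mathcal L_{\lfloor d/2\rfloor}+\mathcal L_{\lfloor(d-1)/2\rfloor}$. Since $\mathcal L_m(z/m)\to J_0(2\sqrt z)$ locally uniformly \cite[Theorem 8.1.3]{szego}, we get $\nu\sim j_0^2/(2d)$.

Let $d$ be large. If $\beta\leq\pi/(4\nu)$, then $1/\mu\leq\pi\beta/\nu$ by \eqref{cheeger}. Otherwise $L=O(1/d)$. Concavity gives $|G'|\leq G/w$, hence $|g'|\leq\frac32g$ and $\bar g_k\leq e^{3L/4}g(x_k)$. Also $\sum g(x_k)^2\leq\E(g)/\nu$, by \eqref{nu} with $y_k=G(k)$. So \eqref{notch} yields
$$1/\mu\leq1+e^{3L/2}\pi\beta/\nu=(1+O(1/d))\,\pi\beta/\nu.$$
Thus $c_d\geq(1-O(1/d))\nu/\pi$.

Next let $d=2$ and $h=h(M')$. If $\mu=\lambda$, the bound $\mu\geq h/2$ follows from \eqref{cheeger}. Otherwise $\mu<\lambda$, so $f$ is odd under the deck involution and $f^*(1)=0$. On $[0,1]$ put
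$$u=f^*,\qquad D=-vu',\qquad m=\int u,\qquad s=\int(u-m)^2.$$
Integration by parts gives $\int D=m$ and $\int(u-m)D=(s-m^2)/2$. By Bessel's inequality,
$$\int D^2\geq m^2+\frac{(s-m^2)^2}{4s}=\frac{1}{4s}\Big(\int u^2\Big)^2.$$
Lemma \ref{sort} and oddness give $s\leq\mu\int u^2$. Lemma \ref{model}(b) gives $\mu G\geq-h^2v^2u'$. Therefore
$$\mu\int u^2=-\mu\int Gu'\geq h^2\int D^2\geq\frac{h^2}{4\mu}\int u^2,$$
that is, $\mu\geq h/2$.

\subsection{Optimality}\label{examples}
Buser \cite{buser} constructed, for each $\varepsilon>0$, a closed manifold $N$ with $\lambda_1(N)\leq(\frac14+\varepsilon)h(N)^2$. Take $M=N\times\R/\delta\Z$ and $M'=N\times\R/2\delta\Z$. For small $\delta$, both have first eigenvalue $\lambda_1(N)$. Recall that $h$ is the best constant in $h\inf_\alpha\|u-\alpha\|_1\leq\|\nabla u\|_1$. Averaging along the circle gives $1/h(M')\leq1/h(N)+2\delta$. Hence $c_2\leq\frac12$.

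To finish the proof of Theorem \ref{main}, we show that for either weight the constant is at most $\nu(w)/\pi$. Fix a sphere $S$ with $2(d-1)$ holes. Give it a metric that is a product near the boundary, with boundary circles of equal length $r_0$ and first non-zero Neumann eigenvalue at least $1$. Form $M$ by attaching $d-1$ handles $[0,\pi]\times\R/\Z$ with metrics $ds^2+r_k(s)^2d\theta^2$. Here $r_k$ is smooth, symmetric about $\pi/2$ and non-increasing on $[0,\pi/2]$. It equals $r_0$ near $0$ and $\varepsilon w(k)/2$ on $[\varepsilon,\pi-\varepsilon]$. We let $\varepsilon\to0$, so that $A=\area(S)+O(\varepsilon)$.

On $[0,\pi/2]$ the weight $r_k$ is a superposition of indicators of intervals $[0,t]$ with $t\leq\pi/2$. So Wirtinger's inequality gives
$$\int_0^{\pi/2}(u-u(0))^2r_k\leq\int_0^{\pi/2}u'^2r_k.$$
Apply this on each half-handle to a function with mean zero on $S$. By the trace inequality on $S$, the boundary values contribute $O(\sqrt\varepsilon)\|\nabla u\|_2$ to its $L^2$ norm on the handles. Hence $\lambda_1(M)\geq1-o(1)$.

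Let $M'$ be the cover with monodromy $(k\ k{+}1)$ along the $k$-th handle. It contains copies $S_1,\dots,S_d$ of $S$, and two handles join $S_k$ to $S_{k+1}$. Let $y$ minimize \eqref{nu}. Use the test function equal to $y_i-y_{i-1}$ within distance $\varepsilon$ of $S_i$, and linear in $s$ elsewhere. It gives
$$\lambda_1(M')\leq(1+o(1))\frac{\varepsilon\,\nu(w)}{\pi A}.$$

Finally let $\Omega\subset M'$ be a domain of perimeter $P$. By the relative isoperimetric and trace inequalities on $S$, there are $\chi_i\in\{0,1\}$ such that $\mathbf 1_\Omega=\chi_i$ outside area $O(P)$ in $S_i$ and outside length $O(P)$ in $\partial S_i$. In a lift of the $k$-th handle, consider the lines $\theta=\mathrm{const}$ that meet $\partial\Omega$. Their measure is at most $2/(\varepsilon w(k))$ times the length of $\partial\Omega$ in that lift. With $j=\sum\chi_i$, it follows that
$$\area(\Omega)=jA+O(P),\qquad\varepsilon\sum_kw(k)|\chi_k-\chi_{k+1}|\leq(1+O(\varepsilon))P.$$
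The last sum is at least $w(j)$. Indeed $j\equiv\sum k(\chi_k-\chi_{k+1})$ modulo $d$, and $w$ is even and subadditive on $\R/d\Z$. Thus $\varepsilon w(\area(\Omega)/A)\leq(1+O(\varepsilon))P$. So the Cheeger constant of $M'$ attached to $w$ is at least $(1-o(1))\varepsilon/A$. The three estimates give the claim.

\section{The least Salem number and $\lambda_1$}\label{s:salem}

We use three standard facts about a congruence orbifold $\Sigma=\HH^2/\Gamma$.
\begin{itemize}
\item One has $\lambda_1(\Sigma)\geq3/16$, by Gelbart--Jacquet and Jacquet--Langlands; see \cite{vigneras}.
\item The group generated by the squares in $\Gamma$ lies in the image of $\OO^1$ for some order $\OO$ of $B$ \cite[Chapter 8]{MR}.
\item If $\ell$ is the length of a closed geodesic, then $e^\ell$ is a Salem number or, when $F=\Q$, a quadratic unit of norm $1$; see \cite[Chapter 12]{MR}. Such units exceed $2$, so $\sys(\Sigma)\geq\log\tau_0$.
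\end{itemize}
Put $\kappa_d=4\sin^2(\pi/2d)$. This is the minimum of \eqref{nu} for $w\equiv1$.

\subsection{Collars of short geodesics}
The bound on $[F:\Q]$ in the next proof is a special case of the arithmetic Margulis lemma of \cite{FHR}. We give a direct argument.

\begin{lemma}\label{collar}
Let $L>0$ and $W\geq4$. For every congruence orbifold $\HH^2/\Gamma$ of large enough area, distinct axes of elements of $\Gamma$ of translation length at most $L$ are more than $2W$ apart. Moreover the union of all closed geodesics of length at most $L$ has connected complement.
\end{lemma}

\begin{proof}
Suppose that two such axes are within distance $2W$. Let $\gamma_1,\gamma_2\in\OO^1$ represent the squares of the two elements. After a conjugation they lie in a compact subset of $SL_2(\R)$ depending only on $L$ and $W$. By discreteness they have no common fixed point. So the algebraic integers $t_{mn}=\tr[\gamma_1^m,\gamma_2^n]-2$ are non-zero for $m,n\geq1$.

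Under a non-identity embedding $\sigma$ of $F$, the $\gamma_i$ become elements of $SU(2)$. Let $z_i$ be the ratio of the eigenvalues of $\gamma_i$ there, and let $\varphi$ be the angle between the two rotation axes. Then
$$|\sigma(t_{mn})|=\tfrac14|z_1^m-1|^2\,|z_2^n-1|^2\sin^2\varphi.$$
For $|z|=1$, Hadamard's bound for the Vandermonde determinant gives $\prod_{0\leq i<j\leq8}|z^{j-i}-1|^2\leq3^{18}$. Let $T$ be the product of the $t_{mn}$, where $m$ and $n$ each run through these $36$ differences $j-i$. Then $|\sigma(T)|\leq(3/4)^{1296}$. Since $T$ is a non-zero algebraic integer and $|T|$ is bounded, $[F:\Q]$ is bounded.

The traces of $\gamma_1$, $\gamma_2$ and $\gamma_1\gamma_2$ are thus algebraic integers of bounded degree with bounded conjugates. So $\Lambda=\langle\gamma_1,\gamma_2\rangle$ lies in one of finitely many $GL_2(\R)$-conjugacy classes. The number $(\tr\gamma_1)^2>4$ generates $F$, because all its other embeddings are at most $4$. The algebra $B$ is the $F$-span of $\Lambda$. So $\Lambda$ determines $F$ and $B$.

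We now use strong approximation \cite{weisfeiler,pink}: a finitely generated non-elementary subgroup of $\OO^1$ whose squared traces generate $F$ has open closure in the finite ad\`elic points of $B^1$. The intersection of this compact open closure with $B^1$ is a lattice $\overline\Lambda$ that depends only on $\Lambda$. The preimage of $\Gamma$ in $B^1$ is an open, hence closed, subgroup for the ad\`elic topology, so it contains $\overline\Lambda$. This bounds the area of $\HH^2/\Gamma$ and proves the first assertion.

Consequently the geodesics of length at most $L$ have disjoint collars, each the quotient of the $W$-neighbourhood of an axis by its stabilizer. If the stabilizer is cyclic, the geodesic is a simple closed curve with two half-collars. If it is dihedral, the geodesic is a \emph{segment} joining two cone points of order $2$, and it has one half-collar. A half-collar is $(0,W)\times\R/\ell\Z$ with metric $dr^2+\cosh^2r\,d\theta^2$.

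Suppose that these geodesics separate. Let $U$ be a complementary component with at most half the area, and let $p>0$ be the sum of the lengths $\ell$ over its half-collars. Let $u$ equal $\min\{r,1\}$ on these half-collars, $1$ on the rest of $U$, and $0$ outside $U$. Its energy is $p\sinh1$, and
$$\int(u-\bar u)^2\geq\frac12\int u^2\geq\frac p2(\sinh4-\sinh1),$$
where $\bar u$ is the mean. This gives $\lambda_1<0.1<3/16$, a contradiction.
\end{proof}

\subsection{The isoperimetric profile of a cover}
Let $\Sigma'$ be a $d$-cover of a congruence orbifold $\Sigma$ of area $A$. Let $\Omega\subset\Sigma'$ be a domain of perimeter $P$. We straighten its boundary, in the spirit of \cite{AM}. Boundaries are taken in the sense of currents, and an integral $2$-chain is identified with its multiplicity function.

An oriented component $c$ of $\partial\Omega$ represents some $\gamma_c\in\Gamma$, and lifts to a closed curve in $\HH^2/\langle\gamma_c\rangle$. Suppose that $\gamma_c$ is hyperbolic of length $\ell_c$. Retracting along the lines $\theta=\mathrm{const}$ moves $c$ to a closed geodesic $c^*$ and sweeps out a signed area $a_c=\pm\int_c\sinh r\,d\theta$. By the triangle inequality in $\R^2$,
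$$\operatorname{length}(c)\geq\int_c\cosh r\,|d\theta|\geq(\ell_c^2+a_c^2)^{1/2}.$$
If $\gamma_c$ has finite order, retract $c$ to a fixed point of $\gamma_c$, and put $\ell_c=0$ and $c^*=0$. In polar coordinates $a_c=\pm\int_c(\cosh r-1)\,d\theta$, so $|a_c|\leq\int_c\sinh r\,|d\theta|\leq\operatorname{length}(c)$.

Subtract the swept chains from $\Omega$. We obtain an integer-valued function $N$ on $\Sigma'$ with $\partial N=\sum c^*$ and
\begin{equation}\label{straight}
P^2\geq\Big(\sum_c\ell_c\Big)^2+\Big(\area(\Omega)-\int_{\Sigma'}N\Big)^2.
\end{equation}

If every $\ell_c$ vanishes, then $N$ is constant and $P\geq\min\{\area\Omega,\area\Omega^c\}$. Otherwise $P\geq\log\tau_0$. Hence
$$\hat h(\Sigma')\geq\min\{1,\,4\log\tau_0/\area(\Sigma')\}.$$
The inequality in Theorem \ref{main}(i) was derived from Lemma \ref{model}, so it holds for orbifolds. This proves Corollary \ref{explicit}.

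When $A$ is large we can say more. Let $\eta=2$ if $\Sigma$ is a surface, and $\eta=1$ in general.

\begin{lemma}\label{profile}
Let $b>0$ and $s=\eta\min\{\sys(\Sigma),b\}$. Suppose that $A$ is large enough in terms of $b$ alone. If $\area(\Omega)=kA+t$ with $k\in\{1,\dots,d-1\}$ and $|t|\leq b$, then $P^2\geq s^2+t^2$.
\end{lemma}

\begin{proof}
We may assume $P\leq3b$ and $A>4b$. The push-forward of $N$ to $\Sigma$ is locally constant away from geodesics of length at most $3b$. By Lemma \ref{collar} it is a constant integer $k'$, and $\int N=k'A$. By \eqref{straight} we have $|k-k'|A\leq4b$, so $k'=k$.

It remains to show that $\sum\ell_c\geq s$. If no $\gamma_c$ were hyperbolic, then $N$ would be constant and $d$ would divide $k$. This settles the case $\eta=1$. The projection of $\sum c^*$ to $\Sigma$ is the boundary of a constant function, so it is zero. On a surface a single closed geodesic is a non-zero current, since it never retraces itself backwards. So on a surface at least two of the $\gamma_c$ are hyperbolic.
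\end{proof}

\subsection{The lower bound}
Keep these hypotheses, with $A>4b$, and apply Lemma \ref{model} to $\Sigma'\to\Sigma$. Put
$$E(v)=\sum_{k=1}^{d-1}G(kA)\Big(1-\frac{|v-kA|}{b}\Big)_+,\qquad Y=\sum_{k=1}^{d-1}G(kA)^2.$$
The definition of $\kappa_d$ and Cauchy--Schwarz give $Y\leq(A/\kappa_d)\|G'\|_2^2$. We have $\|E'\|_2^2=2Y/b$, and Lemma \ref{profile} gives
$$\int qE^2\leq Y\int_\R\frac{dt}{s^2+t^2}=\frac{\pi Y}{s}.$$
The function $G-E$ vanishes at the multiples of $A$. The triangle inequality in $L^2(q\,dv)$ therefore yields
$$\mu^{-1/2}\|G'\|_2\leq(\pi Y/s)^{1/2}+\lambda^{-1/2}\big(\|G'\|_2+(2Y/b)^{1/2}\big).$$
Using $\lambda\geq3/16$, $\kappa_d\leq2$ and $A>4b$, we obtain
$$\Big(\frac{\kappa_d}{A\mu}\Big)^{1/2}\leq\Big(\frac\pi s\Big)^{1/2}+\frac5{\sqrt b}\leq\Big(\frac{\pi}{\eta\sys(\Sigma)}\Big)^{1/2}+\frac7{\sqrt b}.$$
Since $b$ is arbitrary, as $\area(\Sigma)\to\infty$ we have, uniformly in $d$,
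\begin{equation}\label{lower}
\Big(\frac{\kappa_d}{m_d(\Sigma)}\Big)^{1/2}\leq\Big(\frac{\pi}{\eta\sys(\Sigma)}\Big)^{1/2}+o(1).
\end{equation}

\subsection{The upper bound}
We first build covers from short geodesics, and then short geodesics from Salem numbers.

\begin{lemma}\label{upper}
Let $\Sigma_n$ be congruence orbifolds with area tending to infinity. Suppose that $\Sigma_n$ has $d-1$ closed geodesics with distinct images and lengths at most $\ell_n$, where $\ell_n$ is bounded. Then
$$m_d(\Sigma_n)\leq(1+o(1))\,\eta\kappa_d\ell_n/\pi,$$
with $\eta=1$ if all these geodesics are segments, and $\eta=2$ otherwise.
\end{lemma}

\begin{proof}
Fix $W\geq4$ and let $n$ be large. Take $d$ copies of $\Sigma_n$. For each $k$, slit copies $k$ and $k+1$ along the $k$-th geodesic and reglue them crosswise. By Lemma \ref{collar} this gives a connected $d$-cover. At an endpoint of a segment, the two cone points merge into a smooth point. The two slit collars become two cylinders of half-width $W$ in the case of a simple closed curve, and one such cylinder in the case of a segment. Each has core length at most $\ell_n$.

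Let $u$ be harmonic on these cylinders, and equal to $u_i=\cos(\pi(i-\frac12)/d)$ on the rest of the $i$-th copy. We have $\sum u_i=0$ and $\sum(u_k-u_{k+1})^2=\kappa_d\sum u_i^2$. Therefore
$$\int|\nabla u|^2\leq\frac{\eta\ell_n\kappa_d\sum u_i^2}{\int_{-W}^Wdr/\cosh r},\qquad\int(u-\bar u)^2\geq(\area(\Sigma_n)-O(1))\sum u_i^2.$$
Let $n\to\infty$ and then $W\to\infty$, and use $\int_\R dr/\cosh r=\pi$.
\end{proof}

\begin{lemma}\label{construct}
Let $\tau$ be a Salem number. There are congruence surfaces of systole $\log\tau$ whose area and number of shortest geodesics both tend to infinity. There are also congruence orbifolds whose area and number of segments of translation length at most $\log\tau$ both tend to infinity.
\end{lemma}

\begin{proof}
Let $K=\Q(\tau)$ and $F=\Q(\tau+\tau^{-1})$, and let $z\mapsto\bar z$ be the involution of $K/F$. Let $B=K\oplus Kj$, with $j^2=-1$ and $jz=\bar zj$. This algebra splits at the identity place of $F$ and ramifies at the other real places, of which there is at least one. Let $\OO=\OO_K\oplus\OO_Kj$.

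The element $\gamma=1+\tau$ has positive norm and satisfies $\gamma/\bar\gamma=\tau$. So it acts on $\HH^2$ as a translation of length $\log\tau$, and $j$ is a half-turn reversing its axis. It normalizes $\OO$, because $\gamma j\gamma^{-1}=\tau j$. Its square is a scalar multiple of $\tau\in\OO^1$. Hence $\gamma$ and $\OO^1$ generate a cocompact lattice $\Gamma_0$ of $PSL_2(\R)$.

Let $\Gamma(n)$ be the kernel of the conjugation action of $\Gamma_0$ on $\OO/n\OO$, where $n$ runs through the factorials. Let $\Gamma_n$ be either $\langle\gamma\rangle\Gamma(n)$ or $\langle\gamma,j\rangle\Gamma(n)$. Then $\HH^2/\Gamma_n$ is congruence. The axis of $\gamma$ projects to a geodesic $C_n$, which is a segment in the second case.

If a prime $p$ splits completely in $K(\sqrt{-1})$, there is $\epsilon_p\in\OO_K\otimes\Z_p$ with $\epsilon_p^2=-1$ and $\bar\epsilon_p=-\epsilon_p$. It has norm $1$, commutes with $\gamma$, and anticommutes with $j$. By Eichler's strong approximation theorem, $\OO^1$ is dense in $\prod_p(\OO\otimes\Z_p)^1$. So $\Gamma_0/\Gamma(n)$ contains a group $R\cong(\Z/2\Z)^r$ that centralizes $\gamma$ and $j$, where $r\to\infty$ is the number of such primes dividing $n$.

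The group $R$ acts by isometries on $\HH^2/\Gamma_n$. An element preserving $C_n$ lies in the image of the stabilizer in $\Gamma_0$ of the axis. That image is dihedral, so it meets $R$ in at most $4$ elements. Thus $C_n$ has at least $2^{r-2}$ distinct translates, and $[\Gamma_0:\Gamma_n]\geq2^{r-2}$.

It remains to see that $\Gamma_n=\langle\gamma\rangle\Gamma(n)$ is eventually torsion-free with systole $\log\tau$. The group $\Gamma_0$ has finitely many conjugacy classes of elements $\delta\neq1$ that are elliptic or have translation length less than $\log\tau$. Fix one, and let $\rho$ be the ratio of its eigenvalues. It is an algebraic unit and not a power of $\tau$. In a number field, an element congruent to a power of $\tau$ modulo almost every prime is a power of $\tau$; this is contained in \cite[Theorem 1]{CS}. So there is a prime $\mathfrak p$ of $K(\rho)$, above some $p$, modulo which $\rho$ is not a power of $\tau$.

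Suppose that $p\mid n$ and that a conjugate $\delta'$ of $\delta$ lies in $\Gamma_n$. Then $\delta'$ acts on $\OO/p\OO$ as some $\gamma^m$ does. The polynomial
$$\Phi(X)=(X-1)(X-\tau^m)(X-\tau^{-m})\in\OO_F[X]$$
annihilates $\operatorname{Ad}\gamma^m$, so $\Phi(\operatorname{Ad}\delta')$ maps $\OO$ into $p\OO$. Its eigenvalue $\Phi(\rho)$ is therefore divisible by $p$. This contradicts the choice of $\mathfrak p$.
\end{proof}

\subsection{Proof of Theorems \ref{formula} and \ref{limits}}
Since $\sys(\Sigma)\geq\log\tau_0$, inequality \eqref{lower} gives
$$\liminf m_d(\Sigma)\geq\eta\kappa_d\log\tau_0/\pi.$$
Lemmas \ref{upper} and \ref{construct} give $\liminf m_d(\Sigma)\leq\eta\kappa_d\log\tau/\pi$ for every Salem number $\tau$. This proves Theorem \ref{formula}.

Now take $d=\eta=\kappa_d=2$. The first two assertions of Theorem \ref{limits} follow from \eqref{lower}, and from Lemma \ref{upper} applied to a shortest geodesic. So the finite limits of $\exp(\frac\pi4m_2(\Sigma_n))$ are those of $\exp(\sys(\Sigma_n))$. By Lemma \ref{construct} and a diagonal argument, they include the closure of the set of Salem numbers. Conversely, $\exp(\sys(\Sigma_n))$ is a Salem number or a quadratic Pisot number, and every Pisot number is a limit of Salem numbers \cite{salem}. This proves Theorem \ref{limits}.

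\end{document}
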